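\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{On the {\L}ojasiewicz inequality for singular Riesz discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Wasserstein gradient flow of the squared
$\dot H^{-s}$-distance to a target measure on the torus, $0<s<1$, converges to
the target, in every dimension and for all initial measures and targets of
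finite energy. The proof bounds the dissipation from below by an ordered family
of obstacle problems. For target densities that are bounded above and away from
zero, this gives a global Polyak--{\L}ojasiewicz inequality with an explicit
constant independent of the dimension.
\end{abstract}

\section{Introduction}
Moving a probability measure towards a given target by decreasing a kernel
distance is a basic mechanism in sampling and in generative modelling.
Following Arbel, Korba, Salim, and Gretton \cite{AKSG}, such dynamics are
studied as Wasserstein gradient flows. The Riesz kernels, for which they
describe mobile charges in a fixed background of opposite sign, have become the
model case.

On the torus $\T=\R^d/\Z^d$, with a probability measure $\mu$ as target, the
Riesz discrepancy of order $s>0$ is
\begin{equation}\label{riesz}
F(\rho)=\frac12\|\rho-\mu\|_{\dot H^{-s}}^2,
\end{equation}
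and its gradient flow is formally given by
\begin{equation}\label{flow}
\partial_t\rho=\div(\rho\nabla\phi),\qquad (-\Delta)^s\phi=\rho-\mu .
\end{equation}
The order $s=1$ corresponds to the Coulomb kernel. We are interested in the
more singular, super-Coulomb range $0<s<1$. Here \eqref{flow} is the porous
medium equation with fractional pressure of Caffarelli and V\'azquez
\cite{CV1}, with a drift generated by the target.

The question treated in this article is whether the flow always finds $\mu$.
Although $F$ is a convex quadratic functional, it is in general not convex
along Wasserstein geodesics, so the theory of contractive flows \cite{AGS} does
not apply. Along smooth solutions we have
\[
\frac{d}{dt}F(\rho)=-D(\rho),\qquad D(\rho):=\int\rho\,|\nabla\phi|^2dx,
\]
and the usual substitute for convexity is a lower bound for the dissipation
$D$. The Polyak--{\L}ojasiewicz inequality asks for a constant $c>0$ with
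\begin{equation}\label{pl}
D(\rho)\geq c\,F(\rho)\qquad\text{for all }\rho, \tag{pl}
\end{equation}
and it implies exponential convergence. For convergence alone it is enough to
have a {\L}ojasiewicz inequality
\begin{equation}\label{loj}
D(\rho)\geq\Psi\big(\|\rho-\mu\|_{\dot H^{-s}}\big)\qquad\text{for all }\rho
\tag{loj}
\end{equation}
with a nondecreasing function $\Psi$ that is positive on $(0,\infty)$. The
difficulty with both is that $D$ measures the force $\nabla\phi$ only where
$\rho$ has mass. If $\rho$ is bounded away from zero, then \eqref{pl} follows
from Parseval's identity, but the constant obtained in this way vanishes as
soon as there is vacuum.

In the Coulomb case, the density solves an ordinary differential equation along
the characteristics, and lower bounds are propagated in time. Boufad\`ene and
Vialard \cite{BV} proved exponential convergence in this case for positive
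H\"older continuous data. Chizat, Colombo, Colombo, and Fern\'andez-Real
\cite{CCCF} obtained global exponential convergence for $s=1$ under weaker
assumptions, and local convergence with polynomial rates for $s>1$. For $s<1$
the divergence of the velocity is a nonlocal operator of positive order applied
to $\rho-\mu$, and the argument by characteristics is lost. The convergence
results that we know in this range concern special drifts. For a quadratic
confinement in $\R^d$, convergence was shown in \cite{CV2}, and an exponential
rate for $d=1$ in \cite{CHSV} by displacement convexity. Relaxation rates on
the torus for the uniform target, with added diffusion, are given in
\cite{CRS}. We are not aware of a global result for general targets.

We answer the question for all $0<s<1$, all dimensions, and all targets of
finite energy. If $0<m\leq\mu\leq M$, then \eqref{pl} holds in the form
\[
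\int\rho\,|\nabla\phi|^2dx\geq
(2\pi)^{2-2s}\,\frac{m^3}{3M^2}\,\|\rho-\mu\|_{\dot H^{-s}}^2 ,
\]
with no bound on $\rho$ and no dependence on derivatives of $\mu$;
see~\eqref{first}. If the target has vacuum, then \eqref{pl} can fail, but
\eqref{loj} remains true, even for singular targets; see~\eqref{second} and
\eqref{slope}. Consequently, $\mu$ is the only critical point of $F$, and every
gradient flow, understood as a limit of the minimizing movement scheme,
converges to $\mu$ at a rate that does not depend on the initial measure
(Theorem~\ref{th:flow}).

The main tool is Theorem~\ref{th:main}. It extracts from $\rho$ a
one-parameter family of smaller measures, by means of obstacle problems for the
potential $\phi$, and bounds $D$ from below by unweighted Dirichlet integrals.
Targets with vacuum are accessible because the jump kernel of $(-\Delta)^s$ on
the torus has a positive lower bound, a property that is absent for $s=1$.

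\section{Problem setup and obstacle estimates}
Let $\PP$ be the set of Borel probability measures on $\T$. With the quadratic
Wasserstein distance $W$ it is a compact metric space, and convergence in $W$
is weak convergence. We identify absolutely continuous measures with their
densities. Integrals without a domain are over $\T$, the norm in $L^p(\T)$ is
$\|\cdot\|_p$, and $|z|$ is the distance of $z\in\T$ from the origin. We write
$\hat\sigma(k)=\int e^{-2\pi ik\cdot x}d\sigma$ for $k\in\Z^d$, and $p_t$ for
the heat kernel, $\hat p_t(k)=e^{-t|2\pi k|^2}$.

The proofs approximate $(-\Delta)^s$ by other operators, so we work with a
class of Fourier multipliers $L$ with symbol $\ell$. We set
\[
\EE(u,w):=\sum_{k}\ell(k)\hat u(k)\overline{\hat w(k)},\qquad
\EE(u):=\EE(u,u),\qquad
\|\sigma\|_*^2:=\sum_{k\neq0}\frac{|\hat\sigma(k)|^2}{\ell(k)} .
\]
The following conditions are in force throughout.

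\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item The symbol has the form
\begin{equation}\label{symbol}
\ell(k)=a|2\pi k|^2+\int\big(1-\cos(2\pi k\cdot z)\big)\,j(dz),
\end{equation}
where $a\geq0$ and $j$ is an even measure on $\T\setminus\{0\}$ with
$\int|z|^2j(dz)<\infty$. The constants $\beta,\lambda>0$ satisfy
\[
j\geq\beta\,dz,\qquad \lambda\,\ell(k)\leq|2\pi k|^2\quad\text{for all }k.
\]
\item The target $\mu\in\PP$ has finite energy, $\|\mu\|_*<\infty$, and
$m\geq0$ is a constant with $\mu\geq m\,dx$.
\item We are given a probability density $\eta$ and a constant $M$ with
$\eta\leq M$, and we set $\varepsilon:=\|\mu-\eta\|_*$.
\end{enumerate}
\end{assumption}

A constant $\lambda$ exists for every symbol \eqref{symbol}, and
$\ell(k)\geq\beta$ for $k\neq0$. The choice $m=0$ is always allowed. The third
item only fixes notation. For a bounded target we can take $\eta=\mu$ and
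$\varepsilon=0$. In general we can take $\eta=\mu*p_\delta$, and then
$\varepsilon\to0$ as $\delta\to0$. Note that $m\leq1\leq M$.

The Riesz symbol $\ell(k)=|2\pi k|^{2s}$, $0<s<1$, is admissible with
\[
a=0,\qquad
j=\frac{s}{\Gamma(1-s)}\int_0^\infty p_t\,t^{-1-s}dt,\qquad
\lambda=(2\pi)^{2-2s}.
\]
A constant $\beta>0$ exists because $p_t\to1$ uniformly as $t\to\infty$.
Inserting a factor $e^{-t}$ in the integral and adding $dz$ to $j$ gives the
Bessel symbol $\ell(k)=(1+|2\pi k|^2)^s$, $k\neq0$. For this symbol, $\beta=1$
and $\lambda=\frac12$ are admissible in all dimensions.

From now on, $F(\rho):=\frac12\|\rho-\mu\|_*^2$, which is \eqref{riesz} for the
Riesz symbol. If $\rho$ and $\mu$ are smooth, then $\phi$ denotes the smooth
solution of
\[
L\phi=\rho-\mu,\qquad\int\phi\,dx=0,
\]
and $D(\rho)=\int\rho|\nabla\phi|^2dx$ as before.

For the remainder of this section, we assume that $\rho,\mu\in\PP$ are smooth,
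that $a=0$, and that the total mass $\alpha$ of $j$ is finite. Then
$Lu=\alpha u-j*u$. We remove the uniform part of the jumps and define
\begin{equation}\label{defA}
Pu:=\frac1\alpha\,(j-\beta\,dz)*u,\qquad
Au:=\alpha(u-Pu)=Lu+\beta\int u\,dx .
\end{equation}
Both operators are selfadjoint in $L^2$ and commute with derivatives. The
operator $P$ preserves order, $P1=1-\beta/\alpha\in[0,1)$, and $A1=\beta$.
For $\theta\in\R$ we consider the obstacle problem
\begin{equation}\label{obst}
V_\theta=\max\Big\{\phi+\frac\theta\beta,\;PV_\theta\Big\}.
\end{equation}
Its gap, contact set, charge, and mass are
\[
g_\theta:=V_\theta-\phi-\frac\theta\beta,\quad
K_\theta:=\{g_\theta=0\},\quad
\nu_\theta:=AV_\theta,\quad
b(\theta):=\int\nu_\theta\,dx .
\]
We collect their elementary properties. The last one is a form of the
Lewy--Stampacchia inequality \cite{LS}.

\begin{lemma}\label{le:obst}
Problem \eqref{obst} has a unique continuous solution. It is Lipschitz with
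$\|\nabla V_\theta\|_\infty\leq\|\nabla\phi\|_\infty$, and it vanishes for
$\theta\leq-\beta\max\phi$. Moreover,
\begin{equation}\label{compl}
g_\theta\geq0,\quad\nu_\theta\geq0,\quad\nu_\theta g_\theta=0,\quad
b(\theta)=\beta\int V_\theta\,dx=\theta+\beta\int g_\theta\,dx .
\end{equation}
For $\theta<\theta'$ we have
\begin{equation}\label{order}
0\leq V_{\theta'}-V_\theta\leq\frac{\theta'-\theta}{\beta},\qquad
g_{\theta'}\leq g_\theta,\qquad
0\leq b(\theta')-b(\theta)\leq\theta'-\theta .
\end{equation}
Finally,
\begin{equation}\label{below}
\nu_\theta\leq\rho\qquad\text{for all }\theta\leq m .
\end{equation}
\end{lemma}
\begin{proof}
The map $T_\theta V:=\max\{\phi+\theta/\beta,PV\}$ is an order preserving
contraction of $C(\T)$. It leaves invariant the closed set of functions with
Lipschitz constant at most $\|\nabla\phi\|_\infty$, and $T_\theta0=0$ if
$\phi+\theta/\beta\leq0$. This gives the first assertions. The relations
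\eqref{compl} follow from \eqref{obst}, $A1=\beta$, and $\int\phi\,dx=0$.

With $c=(\theta'-\theta)/\beta$ we have $T_{\theta'}V_\theta\geq V_\theta$ and
$T_{\theta'}(V_\theta+c)\leq V_\theta+c$. Iterating $T_{\theta'}$ yields
$V_\theta\leq V_{\theta'}\leq V_\theta+c$. The other inequalities in
\eqref{order} are consequences of this one.

Outside $K_\theta$ we have $\nu_\theta=0\leq\rho$. Since $A\phi=\rho-\mu$, we
find on $K_\theta$ that
\[
\nu_\theta=\rho-\mu+\theta+Ag_\theta=\rho-\mu+\theta-\alpha Pg_\theta
\leq\rho-m+\theta ,
\]
which proves \eqref{below}.
\end{proof}

The next theorem is the central estimate. Two known ideas enter its proof. The
first is to write a measure as a mixture of balayages onto nested contact sets.
It comes from the potential theory of Skorokhod embeddings; see Heath \cite{He}
and Falkner and Fitzsimmons \cite{FF}. The second is to apply a nonlocal maximum
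principle to a convex function of the force field, as done by Eiderman, Nazarov,
and Volberg \cite{ENV} for Riesz transforms. No result from these papers is
needed.

\begin{theorem}\label{th:main}
The solutions of \eqref{obst} satisfy
\begin{equation}\label{mainest}
D(\rho)\geq\int_{-\infty}^m\|\nabla V_\theta\|_2^2\,d\theta .
\end{equation}
\end{theorem}
\begin{proof}
Define $H(\theta):=\int\nu_\theta|\nabla\phi|^2dx$. By \eqref{defA} and
\eqref{order},
\begin{equation}\label{nulip}
\|\nu_{\theta'}-\nu_\theta\|_\infty\leq\frac{2\alpha}{\beta}\,|\theta'-\theta| .
\end{equation}
Hence $H$ is Lipschitz. It vanishes for $\theta\leq-\beta\max\phi$, and
$H(m)\leq D(\rho)$ by \eqref{below}. It is therefore enough to show that
$H'(\theta)\geq\|\nabla V_\theta\|_2^2$ for almost every $\theta$.

By \eqref{order}, the sets $K_\theta$ increase with $\theta$. Thus, at almost
every $\theta$, the function $H$ is differentiable and the Lebesgue measure
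$|K_\theta|$ is continuous. Fix such a $\theta$, and set $v:=\nabla V_\theta$.
The gradient of the Lipschitz function $g_\theta$ vanishes almost everywhere on
its zero set, so
\begin{equation}\label{onK}
v=\nabla\phi\qquad\text{a.e. on }K_\theta .
\end{equation}
On the open complement of $K_\theta$ we have $V_\theta=PV_\theta$, hence $v=Pv$
almost everywhere. The Cauchy--Schwarz inequality and $P1\leq1$ give
$|Pv|^2\leq P(|v|^2)$. Therefore,
\begin{equation}\label{offK}
A(|v|^2)\leq0\qquad\text{a.e. on }\T\setminus K_\theta .
\end{equation}

Let $\theta'>\theta$ and $w:=g_\theta-g_{\theta'}$. Then $w\geq0$, $w=0$ on
$K_\theta$, and $\nu_{\theta'}-\nu_\theta=\theta'-\theta-Aw$. Since $A$ is
selfadjoint, \eqref{offK} implies
\[
\int(\nu_{\theta'}-\nu_\theta)|v|^2dx
=(\theta'-\theta)\|v\|_2^2-\int w\,A(|v|^2)\,dx
\geq(\theta'-\theta)\|v\|_2^2 .
\]
The function $\nu_{\theta'}-\nu_\theta$ vanishes outside $K_{\theta'}$. By
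\eqref{onK}, replacing $v$ by $\nabla\phi$ on the left changes the integrand
only on $K_{\theta'}\setminus K_\theta$. With \eqref{nulip} we obtain
\[
\frac{H(\theta')-H(\theta)}{\theta'-\theta}\geq\|v\|_2^2
-\frac{2\alpha}{\beta}\,\|\nabla\phi\|_\infty^2\,|K_{\theta'}\setminus K_\theta| .
\]
The last term tends to zero as $\theta'\downarrow\theta$.
\end{proof}

To use \eqref{mainest}, we must know that the envelopes $V_\theta$ retain part
of the energy $\EE(\phi)=\|\rho-\mu\|_*^2$. This is where $\eta$ enters.

\begin{lemma}\label{le:energy}
Let $y(\theta):=\EE(V_\theta)^{1/2}$ and $q:=(\|\rho-\mu\|_*-\varepsilon)_+$.
Then $m\leq b(m)\leq1$, and for all $\theta\leq m$,
\begin{align}
y(\theta)&\geq\frac{b(\theta)}{M}\,q,\label{en1}\\
y(m)&\geq q-\Big(\frac{M\,b(m)}{\beta}\Big)^{1/2},\label{en2}\\
y(\theta)^2&\geq y(m)^2-\frac{2\,b(m)}{\beta}\,(m-\theta).\label{en3}
\end{align}
\end{lemma}
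\begin{proof}
The bounds for $b(m)$ follow from \eqref{compl} and \eqref{below}. Fix
$\theta\leq m$ and omit it from the notation. Set $\bar g:=\int g\,dx$ and
$e:=\EE(g)^{1/2}$. Since $\phi$ and $V-g$ differ by a constant,
\begin{equation}\label{triangle}
\|\rho-\mu\|_*\leq y+e .
\end{equation}
By \eqref{defA} and \eqref{compl} we have $LV=\nu-b$ and $\nu g=0$. Hence
\begin{equation}\label{cross}
\EE(V,g)=-b\bar g,\qquad\text{and in particular}\qquad b\bar g\leq ye .
\end{equation}
Using $g\geq0$, $\rho\geq0$, and $\int(\mu-\eta)\,dx=0$, we also find
\[
-\EE(\phi,g)=\int g(\mu-\rho)\,dx\leq\int g\eta\,dx+\int g(\mu-\eta)\,dx
\leq M\bar g+\varepsilon e .
\]
Adding the two relations gives
\begin{equation}\label{gap}
e^2=\EE(V,g)-\EE(\phi,g)\leq(M-b)\bar g+\varepsilon e .
\end{equation}

For $b=0$, the estimate \eqref{en1} is trivial. Otherwise $0<b\leq1\leq M$, and
\eqref{cross} and \eqref{gap} give $e\leq(M/b-1)y+\varepsilon$. Together with
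\eqref{triangle}, this is \eqref{en1}.

For $\theta=m$ we have $\bar g=(b-m)/\beta\leq b/\beta$. Then \eqref{gap}
implies $e\leq\varepsilon+(Mb/\beta)^{1/2}$, and \eqref{en2} follows from
\eqref{triangle}.

Finally, $\int V_\theta AV_\theta\,dx=y(\theta)^2+b(\theta)^2/\beta$ and
$0\leq b(\theta)\leq b(m)$. Thus, by the symmetry of $A$ and \eqref{order},
\[
y(m)^2-y(\theta)^2\leq\int(V_m-V_\theta)(\nu_m+\nu_\theta)\,dx
\leq\frac{m-\theta}{\beta}\,2\,b(m). \qedhere
\]
\end{proof}

\section{{\L}ojasiewicz inequalities}
We return to a general symbol as in Assumption~\ref{ass}. Combining
Theorem~\ref{th:main} with Lemma~\ref{le:energy} gives the two inequalities,
at first for smooth measures.

\begin{theorem}\label{th:loj}
Let $\rho,\mu\in\PP$ be smooth, and let $q=(\|\rho-\mu\|_*-\varepsilon)_+$. Then
\begin{align}
D(\rho)&\geq\frac{\lambda m^3}{3M^2}\,q^2,\label{first}\\
D(\rho)&\geq\frac{\lambda\beta}{64}\,q^4\,
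\min\Big\{1,\frac{\beta^2q^4}{3M^5}\Big\}.\label{second}
\end{align}
\end{theorem}
\begin{proof}
Suppose first that $a=0$ and that $j$ is finite. We may assume $q>0$. Write
$b:=b(m)$. By Theorem~\ref{th:main} and the definition of $\lambda$,
\begin{equation}\label{Dy}
D(\rho)\geq\lambda\int_{-\infty}^m y(\theta)^2d\theta .
\end{equation}
From \eqref{order} we have $b(\theta)\geq b-(m-\theta)$. Integrating the square
of \eqref{en1} over $[m-b,m]$ therefore gives
\begin{equation}\label{Db}
D(\rho)\geq\frac{\lambda b^3}{3M^2}\,q^2 .
\end{equation}
Since $b\geq m$, this proves \eqref{first}.

If $b\geq\beta q^2/(4M)$, then \eqref{Db} yields
$D(\rho)\geq\lambda\beta^3q^8/(192M^5)$, which implies \eqref{second}.
Otherwise \eqref{en2} shows that $y(m)\geq q/2$. In particular $b>0$, because
$b=0$ would give $\nu_m=0$ and $LV_m=0$. We insert \eqref{en3} into \eqref{Dy}
and integrate over the interval on which the right-hand side of \eqref{en3} is
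positive. As $b\leq1$, the result is
\[
D(\rho)\geq\frac{\lambda\beta}{4b}\,y(m)^4\geq\frac{\lambda\beta}{64}\,q^4 .
\]
Hence \eqref{second} holds in this case too.

For a general symbol and $n\geq2$, let $\ell_n$ be given by \eqref{symbol} with
no quadratic term and with the finite measure
\[
j_n=\beta\,dz+1_{\{|z|>1/n\}}(j-\beta\,dz)
+an^2\sum_{i=1}^d\big(\delta_{e_i/n}+\delta_{-e_i/n}\big),
\]
where $e_i$ are the coordinate vectors. For $k\neq0$ we have
$\beta\leq\ell_n(k)\leq\ell(k)$ and $\ell_n(k)\to\ell(k)$. Thus the theorem
holds for $\ell_n$ with the same $\beta$ and $\lambda$. By dominated convergence
of the Fourier series, the potentials converge in $C^1$, and the norms of the
square integrable functions $\rho-\mu$ and $\mu-\eta$ converge as well. We can
therefore pass to the limit in both inequalities.
\end{proof}

\begin{remark}\label{re:sharp}\rm
Some positivity of the target is needed for \eqref{pl}. Take the Riesz symbol
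with $2s\leq d$ and a smooth $\mu$ that vanishes near the origin. Let $\sigma$
be a smooth probability density concentrated near the origin, and set
$\psi=L^{-1}(\sigma-\mu)$ and $\rho=(1-\tau)\mu+\tau\sigma$. Then
\[
\lim_{\tau\to0}\frac{D(\rho)}{\|\rho-\mu\|_*^2}
=\frac{\int\mu|\nabla\psi|^2dx}{\|\sigma-\mu\|_*^2}.
\]
When the support of $\sigma$ shrinks to the origin, the numerator stays bounded,
since the kernel is smooth away from zero. The denominator tends to infinity,
since $\sum_{k\neq0}|k|^{-2s}=\infty$.

Within the class of Assumption~\ref{ass}, the powers $m^3$ in \eqref{first} and
$q^8$ in \eqref{second} are the best ones valid in all dimensions. To see this,
take $a=0$ and $j=dz$, so that $\phi=\rho-\mu$. Let $\chi,\zeta\geq0$ be smooth
on $\R^d$, with $\chi\neq0$ supported in $\{|x|\leq1\}$, and with $\zeta=0$ for
$|x|\leq1$ and $\zeta=1$ for $|x|\geq2$. Let $\sigma$ now be a smooth
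probability density that vanishes near the origin. For small $\delta$ set
\[
\mu=\delta^d+\chi(\cdot/\delta)+c_1\sigma,\qquad
\rho=c_2\,\zeta(\cdot/\delta)+c_1\sigma,
\]
where $c_1$ and $c_2$ make both masses equal to one. Then $c_2$ and
$q^2=\|\rho-\mu\|_*^2$ are of order $m=\delta^d$, the targets $\mu=\eta$ are
uniformly bounded, and
$D(\rho)=c_2^3\delta^{d-2}\int_{\R^d}\zeta|\nabla\zeta|^2dx$. Hence $D(\rho)$
is of order $m^{3-2/d}q^2$, and also of order $q^{8-4/d}$.
\end{remark}

For nonsmooth measures the integral $D$ need not be defined. Its role is taken
by the square of the metric slope
\[
|\partial F|(\sigma):=\limsup_{\rho\to\sigma}
\frac{(F(\sigma)-F(\rho))_+}{W(\rho,\sigma)},
\]
and the flow is constructed from the minimizing movement step \cite{JKO,AGS}
\begin{equation}\label{prox}
S_h\sigma:=\mathop{\rm argmin}_{\rho\in\PP}\Phi(\rho),\qquad
\Phi(\rho):=F(\rho)+\frac{W(\rho,\sigma)^2}{2h},\qquad h>0 .
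\end{equation}
The minimizer exists because $\Phi(\mu)<\infty$ and $F$ is lower semicontinuous
by Fatou's lemma. It is unique because, under linear interpolation, $F$ is
strictly convex and $W(\cdot,\sigma)^2$ is convex.

For $r\geq0$, let $\Psi(r)$ be the larger of the right-hand sides of
\eqref{first} and \eqref{second}, evaluated at $q=(r-\varepsilon)_+$. This
function is continuous and nondecreasing, and it is positive for
$r>\varepsilon$. The next proposition removes all smoothness assumptions. It
uses the favourable sign of the cross term between entropy and Riesz energy,
which is also exploited in \cite{LMS}.

\begin{proposition}\label{pr:step}
For every $\sigma\in\PP$ and $h>0$,
\begin{equation}\label{steplength}
W(S_h\sigma,\sigma)^2\geq h^2\,\Psi\big(\|S_h\sigma-\mu\|_*\big).
\end{equation}
\end{proposition}
\begin{proof}
We regularize the problem. Set
\[
\ell_n(k):=\ell(k)+\frac{|2\pi k|^2}{n},\qquad
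\mu_n:=\mu*p_{1/n},\qquad\eta_n:=\eta*p_{1/n},
\]
and let $\|\cdot\|_{*,n}\leq\|\cdot\|_*$ be the norm that belongs to $\ell_n$.
Assumption~\ref{ass} holds for these data with the same $\beta,m,M$, with
$\lambda_n=(1/\lambda+1/n)^{-1}$, and with $\varepsilon_n\leq\varepsilon$.
Choose $\kappa_n>0$ with $\kappa_n(1+\|\nabla\mu_n\|_2^2)\to0$. Let
$\Ent(\rho)=\int\rho\log\rho\,dx\in[0,\infty]$ be the entropy, which is lower
semicontinuous on $\PP$, and let $\rho_n$ minimize
\[
\Phi_n(\rho):=\frac12\|\rho-\mu_n\|_{*,n}^2+\kappa_n\Ent(\rho)
+\frac{W(\rho,\sigma)^2}{2h}.
\]
If $\rho$ is a limit point of $(\rho_n)$, then Fatou's lemma, minimality, and
$\|\mu_n-\mu\|_*\to0$ give, for every $\delta>0$,
\[
\Phi(\rho)\leq\limsup_{n}\Phi_n(\rho_n)
\leq\limsup_n\Phi_n(S_h\sigma*p_\delta)\leq\Phi(S_h\sigma*p_\delta).
\]
The right-hand side tends to $\Phi(S_h\sigma)$ as $\delta\to0$. By uniqueness
of the minimizer and by Fatou's lemma again,
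\begin{equation}\label{gamma}
W(\rho_n,S_h\sigma)\to0,\qquad
\liminf_n\|\rho_n-\mu_n\|_{*,n}\geq\|S_h\sigma-\mu\|_* .
\end{equation}

Now fix $n$; the constants $C$ below may depend on it. By the
L\'evy--Khintchine formula, $e^{-t\ell(k)}$ are the Fourier coefficients of a
probability measure $\pi_t$. The kernel
\[
G_n:=\int_0^\infty\pi_t*(p_{t/n}-1)\,dt
\]
has mean zero and Fourier coefficients $1/\ell_n(k)$ for $k\neq0$. Recall that
$p_t\geq0$, that $\|\nabla p_t\|_1\leq Ct^{-1/2}$, and that $p_t-1$ decays
exponentially in $C^1$ as $t\to\infty$. Hence $G_n\in W^{1,1}(\T)$, and $G_n$ is
bounded from below. The potential $\phi_n:=G_n*(\rho_n-\mu_n)$ is therefore
integrable, has mean zero, and satisfies $\phi_n\geq-C$. For bounded $\xi$ we
have, by mollification of $\phi_n$,
\begin{equation}\label{expand}
\|\rho_n+\xi-\mu_n\|_{*,n}^2=\|\rho_n-\mu_n\|_{*,n}^2
+2\int\phi_n\xi\,dx+\|\xi\|_{*,n}^2 .
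\end{equation}

We claim that $\rho_n$ is bounded. Let $B=\{N<\rho_n\leq2N\}$, and suppose that
$w:=\int_B\rho_n\,dx>0$. For $0<\tau<1$, consider
$\rho_\tau=\rho_n+\tau(w-\rho_n1_B)\in\PP$. Only the mass $\tau w$ has been
relocated, so $W(\cdot,\sigma)^2$ increases by at most $\tau wd/4$. By convexity
of $r\log r$ and Jensen's inequality $\int\log\rho_\tau\,dx\leq0$,
\[
\Ent(\rho_\tau)-\Ent(\rho_n)\leq\tau\int(w-\rho_n1_B)\log\rho_\tau\,dx
\leq-\tau w\log\big((1-\tau)N\big).
\]
Moreover, $\int\phi_n(w-\rho_n1_B)\,dx\leq Cw$. We insert these bounds and
\eqref{expand} into $\Phi_n(\rho_\tau)\geq\Phi_n(\rho_n)$, divide by $\tau w$,
and let $\tau\to0$. This gives $\kappa_n\log N\leq C+d/(8h)$, which proves the
claim. Since $\nabla G_n\in L^1$, it follows that $\phi_n\in C^1$. We apply
Theorem~\ref{th:loj} to $\rho_n*p_\delta$ and $\mu_n$. As $\delta\to0$, the
potentials converge to $\phi_n$ in $C^1$, and we obtain
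\begin{equation}\label{Dlow}
D_n:=\int\rho_n|\nabla\phi_n|^2dx\geq
\frac{\lambda_n}{\lambda}\,\Psi\big(\|\rho_n-\mu_n\|_{*,n}\big).
\end{equation}

It remains to bound $D_n$ from above. Let $X$ be a smooth vector field, and let
$\rho_\tau$ now be the image of $\rho_n$ under $x\mapsto x-\tau X(x)$ for small
$\tau>0$. Then
\begin{align*}
W(\rho_\tau,\sigma)&\leq W(\rho_n,\sigma)+\tau\|X\|_{L^2(\rho_n)},\\
\Ent(\rho_\tau)&=\Ent(\rho_n)+\tau\int\rho_n\div X\,dx+O(\tau^2),\\
\int\phi_n(\rho_\tau-\rho_n)\,dx&=-\tau\int\rho_n\nabla\phi_n\cdot X\,dx+o(\tau).
\end{align*}
As $\rho_n$ is bounded, we have
$|\int u(\rho_\tau-\rho_n)\,dx|\leq C\tau\|\nabla u\|_2$ for smooth $u$. Together
with $\ell_n(k)\geq|2\pi k|^2/n$, this shows that
$\|\rho_\tau-\rho_n\|_{*,n}^2=O(\tau^2)$. Minimality and \eqref{expand} thus give
\[
\int\rho_n\nabla\phi_n\cdot X\,dx\leq\kappa_n\int\rho_n\div X\,dx
+\frac{W(\rho_n,\sigma)}{h}\,\|X\|_{L^2(\rho_n)} .
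\]
We choose $X=\nabla\phi_n*p_\delta$. For this field,
\[
\int\rho_n\div X\,dx=\sum_{k\neq0}\frac{|2\pi k|^2\hat p_\delta(k)}{\ell_n(k)}
\,{\rm Re}\Big[\overline{\hat\rho_n(k)}\big(\hat\mu_n(k)-\hat\rho_n(k)\big)\Big]
\leq\frac{\|\nabla\mu_n\|_2^2}{4\beta},
\]
because the real part is at most $|\hat\mu_n(k)|^2/4$. Letting $\delta\to0$ and
using Young's inequality, we arrive at
\[
D_n\leq\frac{W(\rho_n,\sigma)^2}{h^2}+\frac{\kappa_n\|\nabla\mu_n\|_2^2}{2\beta}.
\]
With \eqref{Dlow} and \eqref{gamma}, the limit $n\to\infty$ yields
\eqref{steplength}.
\end{proof}

De Giorgi's variational interpolation \cite[Section~3.1]{AGS} turns the bound
on the step length into a bound on the decrease of $F$. We include the short
argument.

\begin{theorem}\label{th:slope}
Let $\sigma\in\PP$ with $F(\sigma)<\infty$. Then, for every $h>0$,
\begin{equation}\label{descent}
F(S_h\sigma)+h\,\Psi\big(\|S_h\sigma-\mu\|_*\big)\leq F(\sigma).
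\end{equation}
Moreover,
\begin{equation}\label{slope}
|\partial F|(\sigma)^2\geq\Psi\big(\|\sigma-\mu\|_*\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $I(h)\leq F(\sigma)$ be the minimal value in \eqref{prox}, and write
$W_h=W(S_h\sigma,\sigma)$ and $\Psi_h=\Psi(\|S_h\sigma-\mu\|_*)$. For $h'<h$,
testing each of the two problems with the minimizer of the other one gives
$F(S_{h'}\sigma)\geq F(S_h\sigma)$, hence $\Psi_{h'}\geq\Psi_h$. Let
$0<\omega<1$ and $h_i=\omega^ih$. Testing the problem for $h_i$ with
$S_{h_{i+1}}\sigma$ and using \eqref{steplength}, we get
\[
I(h_{i+1})-I(h_i)\geq\frac{W_{h_{i+1}}^2}{2}
\Big(\frac1{h_{i+1}}-\frac1{h_i}\Big)\geq\frac\omega2\,(h_i-h_{i+1})\Psi_h .
\]
We sum over $i\geq0$ and let $\omega\to1$. The result is
\[
F(\sigma)-F(S_h\sigma)\geq\frac{W_h^2}{2h}+\frac h2\,\Psi_h
\geq W_h\Psi_h^{1/2}\geq h\Psi_h ,
\]
which contains \eqref{descent}. As $h\to0$, we have
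$W_h^2\leq2hF(\sigma)\to0$, and $F(S_h\sigma)\to F(\sigma)$ by lower
semicontinuity. If the right-hand side of \eqref{slope} is positive, then
$W_h>0$ for small $h$ by \eqref{steplength}, and division by $W_h$ gives
\eqref{slope}.
\end{proof}

Since $\varepsilon$ can be made arbitrarily small by the choice of $\eta$, there
are no spurious critical points, and the discrete scheme converges for every
step size.

\begin{corollary}\label{co:jko}
The target $\mu$ is the only measure of finite energy with zero slope. For
every $h>0$ and $\rho_0\in\PP$, the iterates $\rho_n=S_h^n\rho_0$ satisfy
$F(\rho_n)\to0$. If $0<m\leq\mu\leq M$, then
\[
F(\rho_n)\leq\Big(1+\frac{2\lambda m^3}{3M^2}\,h\Big)^{-n}F(\rho_0).
\]
\end{corollary}
\begin{proof}
If $|\partial F|(\sigma)=0$, then \eqref{slope} gives
$\|\sigma-\mu\|_*\leq\varepsilon$ for every admissible $\eta$, hence
$\sigma=\mu$. Since $F(\rho_1)<\infty$, summing \eqref{descent} shows that
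$\Psi(\|\rho_n-\mu\|_*)\to0$. Thus $\limsup_n\|\rho_n-\mu\|_*\leq\varepsilon$,
again for every $\eta$. The rate follows from \eqref{descent} with $\eta=\mu$.
\end{proof}

We finally pass to continuous time. Let $F(\rho_0)<\infty$. We call
$\rho:[0,\infty)\to\PP$ a gradient flow starting at $\rho_0$ if there is a
sequence $h\to0$ along which $S_h^{\lceil t/h\rceil}\rho_0\to\rho(t)$ for every
$t$. These are the generalized minimizing movements of \cite[Chapter~2]{AGS}.
They exist by the Arzel\`a--Ascoli theorem, since $\PP$ is compact and the
iterates satisfy $\sum_nW(\rho_{n+1},\rho_n)^2\leq2hF(\rho_0)$.

\begin{theorem}\label{th:flow}
Every gradient flow satisfies, for all $t>0$,
\begin{equation}\label{rate}
\|\rho(t)-\mu\|_*\leq2\varepsilon
+\Big(\frac{128}{\lambda\beta\,t}\Big)^{1/2}
+\Big(\frac{128\,M^5}{\lambda\beta^3\,t}\Big)^{1/6}.
\end{equation}
In particular, for every target of finite energy, $\rho(t)\to\mu$ in
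$\|\cdot\|_*$ as $t\to\infty$, uniformly in $\rho_0$. If $0<m\leq\mu\leq M$, then
\begin{equation}\label{exprate}
\|\rho(t)-\mu\|_*\leq\exp\Big(-\frac{\lambda m^3}{3M^2}\,t\Big)\|\rho_0-\mu\|_* .
\end{equation}
For smooth $\mu$, the same estimates hold for every smooth solution of
$\partial_t\rho=\div(\rho\nabla\phi)$ with values in $\PP$, as long as it exists.
\end{theorem}
\begin{proof}
The functions $R_h(t)=\|S_h^{\lceil t/h\rceil}\rho_0-\mu\|_*$ are nonincreasing
and uniformly bounded. By Helly's theorem, a subsequence converges pointwise to
a nonincreasing function $R$. We have $R(0)=\|\rho_0-\mu\|_*$ and
$\|\rho(t)-\mu\|_*\leq R(t)$. Summing \eqref{descent} and using dominated
convergence gives
\[
\frac12R(t_2)^2+\int_{t_1}^{t_2}\Psi(R(t))\,dt\leq\frac12R(t_1)^2,
\qquad0\leq t_1<t_2 .
\]
For a smooth solution, this inequality holds with $R(t)=\|\rho(t)-\mu\|_*$ by
Theorem~\ref{th:loj}. In both cases $RR'\leq-\Psi(R)$ almost everywhere. The
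increment of a nondecreasing function is at least the integral of its
derivative. Therefore, whenever $R(t)>\varepsilon$,
\begin{equation}\label{time}
t\leq\int_{R(t)}^{R(0)}\frac{r\,dr}{\Psi(r)} .
\end{equation}
With $\eta=\mu$ and the bound $\Psi(r)\geq\lambda m^3r^2/(3M^2)$, this is
\eqref{exprate}.

To prove \eqref{rate}, we may assume that $Q:=R(t)-\varepsilon>\varepsilon$.
Then $r\leq2q$ in \eqref{time}, where $q=r-\varepsilon$, and the right-hand side
of \eqref{second} gives
\[
t\leq\frac{64}{\lambda\beta}\int_Q^\infty
\Big(\frac1{q^4}+\frac{3M^5}{\beta^2q^8}\Big)2q\,dq
=\frac{64}{\lambda\beta Q^2}+\frac{64M^5}{\lambda\beta^3Q^6}.
\]
One of the last two terms is at least $t/2$, which yields \eqref{rate}. For the
convergence statement, take $\eta=\mu*p_\delta$, and let first $t\to\infty$ and
then $\delta\to0$.
\end{proof}

\begin{remark}\rm
The estimate \eqref{rate} separates the roles of the two measures. The initial
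measure does not appear in it, so vacuum in $\rho_0$, or supports that are far
apart, cannot trap the flow. The target enters only through the quality of its
approximation by bounded densities. For bounded $\mu$ the rate is
$O(t^{-1/6})$. If $\mu$ may be singular but
$\sum_{k\neq0}|k|^{2\gamma}|\hat\mu(k)|^2/\ell(k)<\infty$ for some
$0<\gamma\leq1$, then $\eta=\mu*p_{\delta^2}$ gives
$\varepsilon=O(\delta^\gamma)$ and $M=O(\delta^{-d})$. Optimizing in $\delta$
leads to the rate $O(t^{-\gamma/(6\gamma+5d)})$.

We do not claim that these algebraic rates are optimal. The second example in
Remark~\ref{re:sharp} uses a symbol of order zero, and the best exponent in
\eqref{second} for a fixed Riesz kernel remains to be determined. We also make
no statement about distributional solutions of \eqref{flow} that are neither
smooth nor limits of the minimizing movement scheme. Finally, on $\R^d$ the jump
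kernel has no positive lower bound and mass may be lost at infinity, so the
corresponding question there requires an additional argument.
\end{remark}

\end{document}
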